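# Orbit closures in the space of foliations on the complex projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The group $\mathrm{Aut}(\mathbb P^2)$ acts on the space $\mathbf F(d)$ of foliations of degree $d\ge2$ on the complex projective plane. We determine the closure in $\mathbf F(d)$ of every orbit. The boundary orbits of dimension $7$ are read off finitely many Newton diagrams, attached to flags and to branches of the inflection curve. An explicit criterion decides whether the two orbits of dimension $6$ occur. We show that the action is proper away from the foliations having a line of maximal tangency, and that the generic orbit is closed if and only if $d\ge4$. We also compute the closure of the generic orbit in degrees $2$ and $3$, and the dimensions of the basins of attraction of the two minimal orbits. Finally, we answer two questions of Bedrouni and Marín in the negative and prove their two conjectures on closed orbits.

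## Introduction

Throughout, $d\geq 2$. The holomorphic foliations of degree $d$ on $\mathbb P^2=\mathbb P^2_{\mathbb C}$ form a Zariski open subset $\mathbf F(d)$ of a projective space of dimension $d^2+4d+2$, on which $\mathrm{Aut}(\mathbb P^2)$ acts by pull-back. We write $\mathcal O(\mathcal F)$ for the orbit of $\mathcal F$ and $\mathrm{Iso}(\mathcal F)$ for its isotropy group. Closures are taken in $\mathbf F(d)$. We say that $\mathcal F$ *degenerates* onto $\mathcal G$ if $\mathcal G$ lies in the boundary $\partial\mathcal O(\mathcal F)=\overline{\mathcal O(\mathcal F)}\setminus\mathcal O(\mathcal F)$. Our aim is to find all the degenerations of an arbitrary foliation.

Cerveau, Déserti, Garba Belko and Meziani [CDGBM10] asked whether the generic orbit in $\mathbf F(2)$ is closed. They showed that it is not: its closure contains at least seven orbits of dimension $7$ and one of dimension $6$. They also proved that in any degree $d\geq2$ all orbits have dimension at least $6$. After work in degree $3$ [AR16, BM21b], Bedrouni and Marín [BM21a, Theorem A] showed that exactly two orbits have dimension $6$. These are the orbits of
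$$\mathcal F_1^d:\ \mathrm dx+x^d\,\mathrm dy\qquad\text{and}\qquad\mathcal F_2^d:\ \mathrm dy+x^d\,\mathrm dx .$$
They introduced the *basins of attraction* $\mathbf B(\mathcal F_i^d)=\{\mathcal F\mid\mathcal F_i^d\in\overline{\mathcal O(\mathcal F)}\}$, bounded their dimensions from below, and exhibited two families of members of each basin.

To describe these families, call *flag* a pair $(m,\ell)$ formed by a line $\ell$ and a point $m\in\ell$. A line which is not invariant has $d$ tangencies with $\mathcal F$, counted with multiplicity. We call the flag *maximal* if $\ell$ is invariant or if all these tangencies are at $m$. We then define:

- $\mathbf T_1(d)$, the set of foliations that have a maximal flag with $\ell$ non-invariant and $m$ a non-degenerate singularity of Baum–Bott index $4$, or are conjugate to some $y\,\mathrm dx-x\,\mathrm dy+A(x)\,\mathrm dx$ with $\deg A=d$;
- $\mathbf T_2(d)$, the set of foliations that have a maximal flag with $\ell$ non-invariant and $m$ regular, or are conjugate to some $\mathrm dy+A(x)\,\mathrm dx$ with $\deg A=d$.

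By [BM21a, §3] we have $\mathbf T_i(d)\subset\mathbf B(\mathcal F_i^d)$. Questions 1 and 2 of that paper ask whether these inclusions are equalities.

Our description of orbit closures uses the following operation. Given an arc of flags $\mathfrak f(t)$, write $\mathcal F$ in moving coordinates in which $\mathfrak f(t)$ is $((0,0),\{y=0\})$. Substitute $(t^bx,t^cy)$ with $0\le b\le c$, and keep the terms of lowest order in $t$. The result is a *limit of $\mathcal F$ along $\mathfrak f$* (§1.2). When it defines a foliation of degree $d$, this foliation lies in $\overline{\mathcal O(\mathcal F)}$. An *inflection branch* is the arc of flags tangent to $\mathcal F$ along a local branch of its curve of transverse inflection points.

**Theorem A.** *Let $\mathcal F\in\mathbf F(d)$.*

1. *Let $\mathcal G\in\partial\mathcal O(\mathcal F)$ have an orbit of dimension $7$. If the identity component of $\mathrm{Iso}(\mathcal G)$ is $\mathbb C^*$, then $\mathcal G$ is conjugate to a limit of $\mathcal F$ along a constant flag. If it is $(\mathbb C,+)$, then $\mathcal G$ is conjugate to a limit of $\mathcal F$ along an inflection branch. Only the finitely many limits listed in Proposition 3.5 are needed.*
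2. *For $i=1,2$, the foliation $\mathcal F_i^d$ lies in $\overline{\mathcal O(\mathcal F)}$ if and only if $\mathcal F$, or one of the foliations $\mathcal G$ of assertion 1, belongs to $\mathbf T_i(d)$.*

Every boundary orbit has dimension $6$ or $7$, so Theorem A determines $\overline{\mathcal O(\mathcal F)}$ by a finite procedure. No hypothesis is made on the singularities of $\mathcal F$.

**Corollary B.** *An orbit $\mathcal O(\mathcal F)$ of dimension $7$ is closed if and only if $\mathcal F\notin\mathbf T_1(d)\cup\mathbf T_2(d)$. An orbit $\mathcal O(\mathcal F)$ of dimension $8$ is closed if and only if none of the limits of Proposition 3.5 defines a foliation of degree $d$.*

Let $\mathbf M(d)$ be the set of foliations having a maximal flag, and put $\mathbf U(d)=\mathbf F(d)\setminus\mathbf M(d)$.

**Theorem C.**

1. *The morphism $\mathrm{Aut}(\mathbb P^2)\times\mathbf U(d)\to\mathbf U(d)\times\mathbf F(d)$, $(\varphi,\mathcal F)\mapsto(\mathcal F,\varphi^*\mathcal F)$, is proper. In particular, the orbit of every $\mathcal F\in\mathbf U(d)$ is closed in $\mathbf F(d)$, and the quotient $\mathbf U(d)/\mathrm{Aut}(\mathbb P^2)$ is a separated algebraic space.*
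2. *The set $\mathbf M(d)$ is closed and irreducible of codimension $\max(d-3,0)$, and the non-closed orbits are dense in it.*
3. *If all the singularities of $\mathcal F$ are non-degenerate, then $\mathcal O(\mathcal F)$ is closed if and only if $\mathcal F$ has no maximal flag.*

This does not follow from the stability theorem of Gómez-Mont and Kempf [GK89], which controls only semistable limits: $\mathcal F_1^d$ and $\mathcal F_2^d$ are unstable.

For $\lambda\in\mathbb C^*$, let $\mathcal F_0^d(\lambda)$ be defined by $(y+x^d)\,\mathrm dx-\lambda x\,\mathrm dy$. This is the family of [BM21a, §4] with $x$ and $y$ exchanged, and $\mathcal F_0^d(1)$ is conjugate to $\mathcal F_1^d$.

**Corollary D.** *Let $\mathcal F$ be a generic element of $\mathbf F(d)$.*

1. *If $d=2$, then $\partial\mathcal O(\mathcal F)$ consists of the orbits of $\mathcal F_2^2$ and of the $\mathcal F_0^2(\lambda^{\pm1})$, where $\lambda$ runs over the ratios of eigenvalues at the seven singular points.*
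2. *If $d=3$, then $\partial\mathcal O(\mathcal F)$ consists of the orbits of $\mathcal F_2^3$ and of $\mathrm dy+(x^3+x)\,\mathrm dx$.*
3. *If $d\geq4$, then $\mathcal O(\mathcal F)$ is closed.*

The next result shows that the lower bounds of [BM21a, Theorems C and D] are sharp, and answers the two questions.

**Theorem E.**

1. *The Zariski closures of $\mathbf B(\mathcal F_1^d)$ and $\mathbf B(\mathcal F_2^d)$ are irreducible, of respective codimensions $d-1$ and $\max(d-3,0)$.*
2. *A foliation with infinite isotropy group lies in $\mathbf B(\mathcal F_i^d)$ if and only if it lies in $\mathbf T_i(d)$. However, $\mathbf B(\mathcal F_1^d)\ne\mathbf T_1(d)$ for all $d\ge2$, and $\mathbf B(\mathcal F_2^d)\ne\mathbf T_2(d)$ for all $d\geq3$.*

We end by proving Conjectures 1 and 2 of [BM21a]. Closedness of $\mathcal O(\mathcal F_0^d(\lambda))$ was obtained there for $\lambda=-1/(d-1)$ with $d\geq3$, and by computer for $3\le d\le30$.

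**Theorem F.** *For all $d\ge3$ and $\lambda\in\mathbb C^*$, the orbit of $\mathcal F_0^d(\lambda)$ is closed in $\mathbf F(d)$. For $d\ge6$, there is a homogeneous cubic polynomial which vanishes on all these orbits and not at $\mathcal F_2^d$.*

The model for Theorem A is the classification of limits of plane curves by Aluffi and Faber [AF10], and we use their normal form for arcs in $\mathrm{PGL}_3$. In their case the limits with additive symmetry come from Puiseux branches of the curve itself. The main new point here is that for a foliation the inflection curve plays this role.

The proof of properness follows the Cartan decomposition argument of [MFK94, Chapter 2]; see [BoM20] for the analogous problem for curves. Section 4 uses an elementary form of Luna's slice method [Lun73], which is also applied to limits of orbits in [ASS22].

## 1. Definitions and notations

### 1.1. Forms, tangencies and inflection points

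Let $V_d$ be the vector space of $1$-forms
$$\omega=A\,\mathrm dx+B\,\mathrm dy+C\,(x\,\mathrm dy-y\,\mathrm dx),$$
where $A,B\in\mathbb C[x,y]$ have degree at most $d$ and $C$ is homogeneous of degree $d$. The group $\mathrm{GL}_3$ acts on $V_d$ by pulling back the homogeneous form $z^{d+2}\omega(x/z,y/z)$. For affine maps this is the usual pull-back.

We call $\omega$ *saturated* if its coefficients of $\mathrm dx$ and $\mathrm dy$ are coprime and $\omega\notin V_{d-1}$. The classes of saturated forms make up $\mathbf F(d)\subset\mathbb P(V_d)$.

We denote by $o$ the origin, by $L_\infty$ the line at infinity, and by $\sigma=[0:1:0]$ the common point of the vertical lines. The standard flag is $\mathfrak f_0=(o,\{y=0\})$. The tangency order of $\mathcal F=[\omega]$ with $\{y=0\}$ at $o$ is the order of $A(x,0)$ at $0$. So $\mathfrak f_0$ is maximal if and only if $\omega$ contains none of the monomials $x^i\mathrm dx$ with $i<d$.

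A singular point is *non-degenerate* if a vector field defining $\mathcal F$ has nonzero eigenvalues there. If $\lambda$ is their ratio, the Baum–Bott index is $2+\lambda+\lambda^{-1}$. It equals $4$ exactly when $\lambda=1$.

A regular point is a *transverse inflection point* if its tangent line is not invariant and has tangency order at least $2$. It is *of maximal order* if this order is $d$. For $\omega=P\,\mathrm dx+Q\,\mathrm dy$ put $X=Q\partial_x-P\partial_y$ and
$$I(\omega)=X(x)X^2(y)-X(y)X^2(x).$$
A regular point is a zero of $I(\omega)$ if and only if it is a transverse inflection point or lies on an invariant line. For saturated $\omega$ we have $I(\omega)\ne0$ [Per01], so there are finitely many invariant lines.

Let $\Gamma$ be the closure of the set of transverse inflection points. Let $\gamma(t)$ be a primitive parametrization of a local branch of $\Gamma$. The flags formed by $\gamma(t)$ and the line tangent *to $\mathcal F$* at $\gamma(t)$ extend holomorphically to $t=0$. This arc is an *inflection branch*, with *centre* $\gamma(0)$.

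The complement of a non-empty affine open subset of an irreducible variety has pure codimension one [EGA, 21.12.7]. An orbit with finite isotropy is affine. Hence:

**(1.1)** *If $\mathrm{Iso}(\mathcal F)$ is finite and $\partial\mathcal O(\mathcal F)\neq\emptyset$, then $\partial\mathcal O(\mathcal F)$ has pure dimension $7$.*

### 1.2. Limits along an arc of flags

A pair of *weights* is a pair of rational numbers with $0\le b\le c$ and $c>0$. Put $\delta_t(x,y)=(t^bx,t^cy)$. The monomials $x^iy^j\mathrm dx$ and $x^iy^j\mathrm dy$ have respective weights $(i+1)b+jc$ and $ib+(j+1)c$. We write $w^-(\omega)$ and $w^+(\omega)$ for the smallest and largest weights of the monomials of $\omega$.

Let $\mathfrak f(t)$ be a germ of holomorphic arc of flags. Choose a holomorphic germ $h(t)\in\mathrm{GL}_3$ with $h(t)\mathfrak f_0=\mathfrak f(t)$. Write $h(t)^*\omega=\sum_\mu a_\mu(t)\,\mu$ as a sum of monomials, and put
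$$w=\min_\mu\big(\operatorname{ord}a_\mu+\operatorname{weight}\mu\big),\qquad\eta=\lim_{t\to0^+}t^{-w}\,\delta_t^*h(t)^*\omega .$$
We call $\eta$ the *limit of $\mathcal F$ along $\mathfrak f$* with weights $(b,c)$.

The form $\eta$ is determined by the set of monomials at which the minimum is attained. So a given arc has finitely many limits. For a constant arc and constant $h$, the limit is the part of lowest weight of $h^*\omega$, and its class is fixed by the group $\{\delta_t\}$.

**Lemma 1.1.**

(i) *Up to conjugation, $[\eta]$ does not depend on the choice of $h$. A change of parameter of order $n$ only multiplies the weights by $n$. For a constant arc $(m,\ell)$, the conjugacy class depends only on $\ell$ if $b=0$, and only on $m$ if $b=c$.*

(ii) *Every $\mathcal G\in\partial\mathcal O(\mathcal F)$ is conjugate to a limit of $\mathcal F$ along some arc of flags, with integer weights.*

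*Proof.* (i) Order the coordinates as $(z,x,y)$, so that $\delta_t=\mathrm{diag}(1,t^b,t^c)$. Two choices of $h$ differ by a holomorphic, invertible, upper triangular matrix $n(t)$. Then $\delta_t^{-1}n(t)\delta_t$ has an invertible limit, which conjugates the two results. The same holds if $b=0$ and $n$ only preserves the line, or if $b=c$ and $n$ only fixes the point. Multiplying $t$ by a unit changes $\delta_t$ by a diagonal factor with an invertible limit.

(ii) By curve selection, $\mathcal G=\lim g(t)^*\mathcal F$ for a meromorphic germ $g(t)\in\mathrm{GL}_3$. The Smith normal form gives
$$g(t)=t^e\,h(t)\,\delta_t\,k(t),\tag{1.2}$$
where $h,k$ are holomorphic and invertible at $0$, and $0\le b\le c$ are integers. We have $c>0$ because $\mathcal G\notin\mathcal O(\mathcal F)$. Take $\mathfrak f(t)=h(t)\mathfrak f_0$. $\square$

## 2. Maximal flags and closed orbits

In this section we prove Theorem C and Corollary D. Both rest on the following inequalities.

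**Lemma 2.1.** *Let $\omega_t$ be a holomorphic family in $V_d$ with $\omega_0\ne0$. Suppose that $t^{-w}\delta_t^*\omega_t$ tends to a saturated form $\eta$. Then*
$$\max\big((d+1)b,\,c\big)\le w^+(\eta)\le w\le w^-(\omega_0).$$
*In particular $\mathfrak f_0$ is maximal for $\omega_0$, and its line is invariant if $b=0$.*

*Proof.* The coefficient of a monomial of weight $k$ is multiplied by $t^{k-w}$. If the monomial occurs in $\omega_0$, convergence forces $k\ge w$. If it occurs in $\eta$, then $k\le w$.

Since $\eta\notin V_{d-1}$, it contains a monomial with $i+j\ge d$, whose weight is at least $(d+1)b$. A form $A(x)\,\mathrm dx$ is never saturated, so $\eta$ also contains a monomial involving $y$ or $\mathrm dy$, whose weight is at least $c$.

Finally, the weight $(i+1)b$ of $x^i\mathrm dx$ is less than $\max((d+1)b,c)$ when $i<d$. If $b=0$, this holds for every $i$. $\square$

**Lemma 2.2.** *Let $\eta$ be a saturated limit of $\mathcal F$ along an arc $\mathfrak f$, and suppose that the line of $\mathfrak f(0)=(m,\ell)$ is not invariant.*

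(i) *If $m$ is regular, then $\eta=A(x)\,\mathrm dx+\beta\,\mathrm dy$ with $\deg A=d$ and $\beta\neq0$. If moreover all the flags $\mathfrak f(t)$ are maximal, then $[\eta]$ is conjugate to $\mathcal F_2^d$.*

(ii) *If $m$ is a non-degenerate singularity, then either $\eta$ has the form given in (i), or*
$$\eta=(A(x)+\alpha y)\,\mathrm dx+(\beta_0+\beta x)\,\mathrm dy,$$
*where $\deg A=d$ and $\beta,-\alpha$ are the eigenvalues at $m$.*

*Proof.* Put $\omega_0=h(0)^*\omega$. By Lemma 2.1, $b>0$ and $\omega_0$ contains $x^d\mathrm dx$. Hence $w=(d+1)b$, the monomial $x^d\mathrm dx$ occurs in $\eta$, and all monomials of $\eta$ have weight at most $(d+1)b$.

In case (i), $\omega_0$ contains $\mathrm dy$, so $c=(d+1)b$. The monomials of weight at most $(d+1)b$ are then $\mathrm dy$ and the $x^i\mathrm dx$ with $i\le d$. If all the flags are maximal, those with $i<d$ are absent from $h(t)^*\omega$, hence from $\eta$.

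In case (ii), the linear part of $\omega_0$ is $\alpha y\,\mathrm dx+\beta x\,\mathrm dy+\beta'y\,\mathrm dy$ with $\alpha\beta\ne0$. So $(d+1)b\le b+c$. If $c>db$, only $\mathrm dy$ and the $x^i\mathrm dx$ can occur in $\eta$. If $c=db$, the monomials $y\,\mathrm dx$ and $x\,\mathrm dy$ also occur, with coefficients $\alpha$ and $\beta$, and there are no others. $\square$

*Proof of Theorem C.* **1.** We use the valuative criterion. Let $\mathcal F_t$ be a holomorphic arc in $\mathbf U(d)$, and let $g(t)$ be a meromorphic arc such that $g(t)^*\mathcal F_t$ has a limit in $\mathbf F(d)$. Decompose $g$ as in (1.2). If $c>0$, Lemma 2.1 applied to $h(t)^*\mathcal F_t$ gives a maximal flag of $\mathcal F_0$, which is impossible. So $c=0$, and $g(t)$ converges in $\mathrm{Aut}(\mathbb P^2)$.

The isotropy groups are therefore proper and affine, hence finite. A proper action with finite stabilizers has a separated algebraic space as geometric quotient [KM97].

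**2.** Maximality of a given flag is expressed by $d$ independent linear conditions on $\omega$, and the flag variety is projective of dimension $3$. So $\mathbf M(d)$ is closed and irreducible, of codimension at least $d-3$.

By Lemmas 1.1 and 2.1, $\mathbf M(d)$ contains every non-closed orbit. It also contains $\mathcal O(\mathcal F_2^d)$, hence all of $\mathbf B(\mathcal F_2^d)$. This basin contains a subvariety of codimension at most $\max(d-3,0)$, by [BM21a, Theorem D] for $d\ge3$ and [CDGBM10, Theorem 3] for $d=2$. Thus $\mathbf M(d)$ has the stated codimension and
$$\overline{\mathbf B(\mathcal F_2^d)}=\mathbf M(d).\tag{2.1}$$
The only closed orbit in this basin is $\mathcal O(\mathcal F_2^d)$, and its dimension is smaller than $\dim\mathbf M(d)$.

**3.** Suppose that $\mathfrak f_0=(o,\ell)$ is maximal. We take a limit along this constant flag; the three degenerations below already appear in [BM18, BM21a].

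- Suppose that $\ell$ is invariant. Choose the coordinates so that $\ell\cap L_\infty$ is a regular point. The weights $(0,1)$ give $ya(x)\,\mathrm dx+B(x)\,\mathrm dy$ with $\deg B=d+1$. At a root $x_0$ of $B$, the Jacobian determinant of $\omega$ is $\pm a(x_0)B'(x_0)\neq 0$. So this limit is saturated.
- If $\ell$ is not invariant and $o$ is regular, the weights $(1,d+1)$ give $\mathcal F_2^d$.
- If $\ell$ is not invariant and $o$ is singular, the weights $(1,d)$ give $\kappa x^d\mathrm dx+\alpha y\,\mathrm dx+\beta x\,\mathrm dy$ with $\kappa\alpha\beta\ne0$. This is conjugate to $\mathcal F_0^d(-\beta/\alpha)$.

Each of these limits has degree at most one in $(y,\mathrm dy)$, so it vanishes to order at least $d$ at $\sigma$. It is therefore not conjugate to $\mathcal F$, and $\mathcal O(\mathcal F)$ is not closed. The converse follows from assertion 1. $\square$

*Proof of Corollary D.* The case $d\ge4$ follows from Theorem C. A generic $\mathcal F$ has no invariant line, and its singularities are non-degenerate with Baum–Bott index different from $4$. Jouanolou's foliation is an example [BM21a, §3]. By Lemma 1.1, every degeneration of such an $\mathcal F$ is described by Lemma 2.2.

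Let $d=2$. Affine changes of coordinates reduce the forms of Lemma 2.2(i) to $\mathcal F_2^2$. For the second form in (ii), a translation in $x$ removes $\beta_0$. Replacing $y$ by $y+px+q$ then adds $\alpha q+(\alpha+\beta)px$ to $A$. Since $\alpha(\alpha+\beta)\ne0$, we reach $\mathcal F_0^2(-\beta/\alpha)$.

Conversely, the two eigendirections at each singular point give maximal flags, and so does every transverse inflection point. By the proof of Theorem C.3, all the listed orbits occur.

Let $d=3$. A maximal flag at a singular point imposes four linear conditions, so a generic $\mathcal F$ has no such flag. Every degeneration is thus conjugate to some $\mathrm dy+A(x)\,\mathrm dx$, and affine changes reduce $A$ to $x^3$ or $x^3+x$. As $\mathbf M(3)=\mathbf F(3)$, there is an inflection point of maximal order, so the first case occurs. A foliation with non-degenerate singularities is stable [GK89], so it has finite isotropy. By (1.1), the second case also occurs. $\square$

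## 3. Description of the orbits of dimension 7 in the boundary of $\mathcal O(\mathcal F)$

In this section we prove the first assertion of Theorem A.

**Proposition 3.1.** *Let $\mathcal G\in\partial\mathcal O(\mathcal F)$ with $\dim\mathcal O(\mathcal G)=7$. If $\mathrm{Iso}(\mathcal G)$ contains a torus $\mathbb C^*$, then $\mathcal G$ is conjugate to a limit of $\mathcal F$ along a constant flag. Otherwise it is conjugate to a limit of $\mathcal F$ along an inflection branch.*

We need three lemmas. Consider a saturated limit $\eta$ of $\mathcal F=[\omega]$ along an arbitrary arc $\mathfrak f$, with integer weights. Choose coordinates with $\mathfrak f(0)=\mathfrak f_0$. Then $\mathfrak f(t)$ consists of a point $(q,r)$ and the line of slope $s$ through it, where $q,r,s$ are holomorphic in $t$ and vanish at $0$. We may take $h(t)=(q+x,\ r+sx+y)$. Put
$$g_t=h(t)\delta_t=(q+t^bx,\ r+st^bx+t^cy),\qquad\eta_t=t^{-w}g_t^*\omega .$$
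The family $\eta_t$ is holomorphic, and $\eta_0=\eta$.

**Lemma 3.2.** *Either $[\eta]$ is conjugate to a limit of $\mathcal F$ along the constant flag $\mathfrak f_0$, or $\mathrm L_N\eta=0$ for a nonzero vector field*
$$N=\alpha_0\partial_x+(\beta_0+\gamma_0x)\partial_y ,$$
*where $\alpha_0=0$ if $b=0$. In both cases $[\eta]$ has infinite isotropy.*

*Proof.* We have $\partial_t(g_t^*\omega)=\mathrm L_{\xi}(g_t^*\omega)$, where $\xi=(Dg_t)^{-1}\partial_tg_t$. A direct computation gives
$$t\xi=(\alpha+bx)\partial_x+(\beta+\gamma x+cy)\partial_y,$$
with
$$\alpha=t^{1-b}q',\qquad\beta=t^{1-c}(r'-sq'),\qquad\gamma=t^{1+b-c}s'.$$
Therefore
$$t\,\partial_t\eta_t+w\,\eta_t=\mathrm L_{t\xi}\,\eta_t .\tag{3.1}$$

Suppose that $\alpha,\beta,\gamma$ are holomorphic at $0$. Then $\operatorname{ord}q\ge b$ and $\operatorname{ord}s\geq c-b$, and consequently $\operatorname{ord}r\ge c$. So
$$\delta_t^{-1}h(t)\delta_t=(t^{-b}q+x,\ t^{-c}r+t^{b-c}sx+y)$$
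has an invertible limit, and the first alternative holds.

Otherwise, let $k\geq1$ be the largest order of a pole of $\alpha,\beta,\gamma$. Multiply (3.1) by $t^k$ and set $t=0$. This gives $\mathrm L_N\eta=0$, where $(\alpha_0,\beta_0,\gamma_0)$ is the value of $t^k(\alpha,\beta,\gamma)$ at $0$. If $b=0$, then $\alpha$ has no pole. $\square$

**Lemma 3.3.** *A rational function $R$ of degree $n\ge2$ on $\mathbb P^1$ has a critical point with finite value. If all such points have the same value $\kappa$, then $R=\kappa+\mu^n$ for a Möbius transformation $\mu$.*

*Proof.* The total ramification is $2n-2$. Each fibre contributes at most $n-1$, with equality only if it is a single point. $\square$

The next lemma is the key step. It provides an inflection point of the limit in good position with respect to $\delta_t$.

**Lemma 3.4.** *Assume that $\dim\mathcal O(\mathcal F)=8$, that the orbit of $\mathcal G=[\eta]$ has dimension $7$, and that the second alternative of Lemma 3.2 holds. Then $\mathcal G$ has a transverse inflection point $p$ such that:*

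- *if $b>0$, then $p\notin L_\infty$;*
- *if $b<c$, then the tangent line at $p$ does not contain $\sigma$.*

*Proof.* The affine maps fixing $\sigma$ preserve both conditions. They also preserve $w^+$, since neither they nor their inverses can raise the weight of a monomial. Using them, we may assume that $N$ is one of
$$\partial_y,\qquad x\partial_y,\qquad\partial_x,\qquad\partial_x+x\partial_y .$$
Recall that $\mathcal G$ is conjugate neither to $\mathcal F_1^d$ nor to $\mathcal F_2^d$.

**1.** Let $N=\partial_y$. Then $\eta=A(x)\,\mathrm dx+B(x)\,\mathrm dy$, where $A,B$ are coprime and $\max(\deg A,\deg B)=d$. The leaves satisfy $y'=R(x)$, where $R=-A/B$ has degree $d$.

If $x_0\in\mathbb C$ is a critical point of $R$ with finite value, then $p=(x_0,0)$ is suitable. Its tangent line is not invariant because $R$ is not constant.

If there is no such $x_0$, Lemma 3.3 gives $R=\kappa+\rho(x-x_1)^{-d}$. Then $\mathcal G$ is conjugate to $\mathcal F_1^d$, which is excluded.

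**2.** Let $N=x\partial_y$. The projective involution $\iota(x,y)=(1/x,y/x)$ fixes $\sigma$, exchanges $L_\infty$ with $\{x=0\}$, and transforms $N$ into $\partial_y$. So $\iota^*\mathcal G$ is given by $y'=R(x)$ with $\deg R=d$. By case 1, $R$ has a critical point $x_0\in\mathbb C$ with finite value. It provides a suitable point of $\mathcal G$ if $b=0$ or if $x_0\ne0$.

It remains to exclude the case where $b>0$ and $0$ is the only such $x_0$. In that case $R(0)$ is finite. If $R(\infty)=\infty$, Lemma 3.3 gives $R=\kappa+\rho x^d$, and $\mathcal G$ is conjugate to $\mathcal F_2^d$. So $R(\infty)$ is finite too.

Write $R(1/x)=-A(x)/B(x)$ in lowest terms. Then $B(0)\ne0$ and $\deg B=d$, and up to a scalar
$$\eta=A(x)\,\mathrm dx+B(x)(y\,\mathrm dx-x\,\mathrm dy).$$
In particular $w^+(\eta)\ge(d+1)b+c$.

The form $\eta$ has a non-degenerate zero at $(0,-A(0)/B(0))$. Hence $\eta_t$ has a non-degenerate zero $m(t)$ converging to a point of $\mathbb C^2$. Since $b>0$, the singular point $g_t(m(t))$ of $\mathcal F$ tends to $o$, so it equals $o$ for small $t$.

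Thus $o$ is a non-degenerate zero of $\omega$, and $\omega$ contains one of $x\,\mathrm dx$, $y\,\mathrm dx$, $x\,\mathrm dy$. This gives $w^-(\omega)\le b+c<w^+(\eta)$, contrary to Lemma 2.1.

**3.** Let $N=\partial_x$. Then $b>0$. If $b=c$, we exchange $x$ and $y$ and apply case 1. So assume $0<b<c$.

Now $\eta=A(y)\,\mathrm dx+B(y)\,\mathrm dy$, and the leaves satisfy $\mathrm dx/\mathrm dy=R(y)$, where $R=-B/A$ has degree $d$. A critical point $y_0\in\mathbb C$ with $R(y_0)\notin\{0,\infty\}$ gives a suitable point $p$. Suppose that there is none.

If $\deg B<d$, then $R(\infty)=0$, so $0$ is the only finite critical value. Lemma 3.3 gives $R=\rho(y-y_1)^{-d}$, and $\mathcal G$ is conjugate to $\mathcal F_1^d$. This is excluded.

If $\deg B=d$, Lemma 2.1 gives $w^-(\omega)\ge(d+1)c$. Since $b<c$, the only monomial with $i+j\le d$ and such a weight is $y^d\mathrm dy$. Hence
$$\omega=\kappa y^d\mathrm dy+C(x,y)(x\,\mathrm dy-y\,\mathrm dx).$$
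In the projective coordinates $u=1/y$ and $v=x/y$, the foliation $\mathcal F$ is defined by $\kappa\,\mathrm du+C(v,1)\,\mathrm dv$. It is invariant under the translations of $u$, contrary to $\dim\mathcal O(\mathcal F)=8$.

**4.** Let $N=\partial_x+x\partial_y$, and put $u=y-x^2/2$. In the coordinates $(x,u)$ we have $N=\partial_x$. So $\eta=A(u)\,\mathrm dx+B(u)\,\mathrm du$ with $A,B$ coprime. They are not both constant, as $\eta\notin V_{d-1}$. Thus $R=-A/B$ is a non-constant rational function.

Along a leaf $u'=R(u)$, and therefore
$$y''=1+R(u)R'(u)=S'(u),\qquad\text{where }S=u+\tfrac12R^2 .$$
The function $S$ has a pole at $\infty$, and a multiple pole at each pole of $R$. So $\deg S\geq2$. By Lemma 3.3, $S$ has a critical point $u_0\in\mathbb C$ at which $R$ is finite.

The points of the parabola $\{u=u_0\}$ are regular, have non-vertical tangent lines, and satisfy $y''=0$. Only finitely many of them lie on invariant lines. Any other one is suitable. $\square$

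*Proof of Proposition 3.1.* We have $\dim\mathcal O(\mathcal F)=8$. By Lemma 1.1 we may assume $\mathcal G=[\eta]$, with $\eta$ as above. The first alternative of Lemma 3.2 gives a torus in $\mathrm{Iso}(\mathcal G)$, and the second gives a unipotent one-parameter subgroup. Since $\dim\mathrm{Iso}(\mathcal G)=1$, they exclude each other. It remains to treat the second alternative.

Let $p$ be given by Lemma 3.4. We may replace $h(t)$ by $h(t)k$ and $\eta$ by $k^*\eta$, for any constant $k$ commuting with $\delta_t$. If $b=0$, we can take for $k$ any linear change of the homogeneous coordinates $(x,z)$. If $b=c$, we can take any linear change of $(x,y)$. So in all cases we may assume that $p\in\mathbb C^2$ and that the tangent line at $p$ is not vertical.

The polynomial $I(\eta)$ is nonzero and vanishes at $p$. By the Weierstrass and Puiseux theorems, after replacing $t$ by a power of $t$, there is a holomorphic arc $p(t)=(x_0(t),y_0(t))$ with
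$$p(0)=p,\qquad I(\eta_t)(p(t))=0.$$
Regularity of a point and non-invariance of its tangent line are open conditions. So $p(t)$ is a transverse inflection point of $\eta_t$ for small $t$. The slope $s_0(t)$ of its tangent line is holomorphic.

Put $v(t)=(x_0+x,\ y_0+s_0x+y)$. The map
$$\delta_tv(t)\delta_t^{-1}=(t^bx_0+x,\ t^cy_0+t^{c-b}s_0x+y)$$
is holomorphic and invertible at $t=0$. Hence so is $\tilde h(t)=h(t)\,\delta_tv(t)\delta_t^{-1}$, and we have $\tilde h(t)\delta_t=g_tv(t)$.

It follows that $v(0)^*\eta$ is a limit of $\mathcal F$ along the arc $\tilde{\mathfrak f}(t)=\tilde h(t)\mathfrak f_0$. For $t\ne0$ we have $\tilde{\mathfrak f}(t)=g_tv(t)\mathfrak f_0$. This is the flag tangent to $\mathcal F$ at the transverse inflection point $g_t(p(t))$.

The arc $\tilde{\mathfrak f}$ is not constant, since $\mathrm{Iso}(\mathcal G)$ contains no torus. It is therefore a reparametrized inflection branch, and Lemma 1.1(i) ends the proof. $\square$

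We now reduce to finitely many arcs. At a singular point $m$, placed at the origin, let $\omega_\nu=A_\nu\mathrm dx+B_\nu\mathrm dy$ be the first nonzero homogeneous part of $\omega$. If $xA_\nu+yB_\nu\ne0$, let $K_m$ be the set of lines defined by its linear factors. Otherwise $\omega_\nu=H\,(x\,\mathrm dy-y\,\mathrm dx)$, and we let $K_m$ be the set of lines defined by the linear factors of $H$.

**Proposition 3.5.** *In Proposition 3.1 it suffices to take the limits along the following arcs:*

(a) *one constant flag $(m,\ell)$ for each invariant line $\ell$;*

(b) *the constant flags $(m,\ell)$ with $m$ singular and $\ell\in K_m$;*

(c) *the inflection branches whose centre is singular, or lies on an invariant line, or is an inflection point of maximal order isolated among such points on the branch.*

*These arcs, and hence their limits, are finite in number.*

*Proof.* Consider a saturated limit along a constant flag $(m,\ell)$, whose orbit has dimension $7$.

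If $b=0$, then $\ell$ is invariant and the choice of $m$ is irrelevant, so (a) suffices. If $b=c$, the limit is the first homogeneous part of $\omega$ at $m$, and the choice of $\ell$ is irrelevant. Saturation forces $m$ to be singular and $xA_\nu+yB_\nu\neq0$, so (b) suffices.

Let $0<b<c$. If $m$ is regular, the limit is a multiple of $\mathrm dy$ when $\ell$ is invariant, and is $\mathcal F_2^d$ otherwise, by Lemma 2.2(i). So $m$ is singular. Suppose that $\ell\notin K_m$.

- If $xA_\nu+yB_\nu\ne0$, then $x^\nu\mathrm dx$ is the only monomial of lowest weight, and the limit is not saturated.
- Otherwise $\omega$ contains $x^{\nu-1}(x\,\mathrm dy-y\,\mathrm dx)$. The limit is a combination of this form and at most one monomial $x^i\mathrm dx$ with $i>\nu$. It is saturated only if both occur, $\nu=1$ and $i=d$. It is then conjugate to $\mathcal F_1^d$.

Both cases are excluded, so $\ell\in K_m$.

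Now take an inflection branch with a saturated limit, whose centre is regular and lies on no invariant line. By Lemma 2.1, the centre is an inflection point of maximal order. If it is not isolated among such points on the branch, then all the flags of the branch are maximal. The limit is then $\mathcal F_2^d$ by Lemma 2.2(i).

Finally, there are finitely many singular points and invariant lines, and no component of $\Gamma$ is an invariant line. The inflection points of maximal order form a constructible subset of $\Gamma$. So the list is finite. $\square$

**Example 3.6.** Inflection branches cannot be dispensed with. The degeneration onto $\mathrm dy+(x^3+x)\,\mathrm dx$ in Corollary D requires one, with a symmetry of type $\partial_y$.

The type $\partial_x+x\partial_y$ also occurs. Let $d=2l+1$, $u=y-x^2/2$ and $\omega=u^l\mathrm du+y^d\mathrm dx$. For $g_t=(t+t^2x,\ t^2/2+t^3x+t^4y)$ we have $g_t^*u=t^4u$. Hence
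$$t^{-2d-2}g_t^*\omega\longrightarrow u^l\mathrm du+2^{-d}\mathrm dx .$$
This limit is saturated and has a single singular point, whereas $\omega$ has several.

## 4. The basins of attraction of $\mathcal F_1^d$ and $\mathcal F_2^d$

**Proposition 4.1.** *If $\mathcal F$ degenerates onto $\mathcal F_i^d$, then $\overline{\mathcal O(\mathcal F)}$ contains a foliation of $\mathbf T_i(d)$ which is not conjugate to $\mathcal F_i^d$.*

*Proof.* Represent $\mathcal F_i^d$ by a form $\eta$, and choose weights, as follows:
$$\begin{aligned}i=1:&\quad\eta=y\,\mathrm dx-x\,\mathrm dy+x^d\mathrm dx,&&(b,c)=(1,d);\\ i=2:&\quad\eta=\mathrm dy+x^d\mathrm dx,&&(b,c)=(1,d+1).\end{aligned}$$
In both cases $\eta$ has weight $d+1$. So it is fixed by the linear action $\tau\cdot\theta=\tau^{-d-1}\delta_\tau^*\theta$ of $\mathbb C^*$ on $V_d$.

The tangent space at $\eta$ to $\mathrm{GL}_3\cdot\eta$ is stable under this action. Choose a stable complement $S=S^-\oplus S^0\oplus S^+$, where the summands have weights respectively less than, equal to and greater than $d+1$. Fix a Hermitian norm for which the weight spaces are orthogonal.

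By transversality, $0$ is isolated among the $\theta\in S$ with $[\eta+\theta]\in\mathcal O(\mathcal F_i^d)$. Moreover, the map $(\varphi,\theta)\mapsto\varphi^*(\eta+\theta)$ from $\mathrm{GL}_3\times S$ to $V_d$ is a submersion at $(1,0)$. So there is a sequence of nonzero elements
$$\theta_n=\theta_n^-+\theta_n^0+\theta_n^+\longrightarrow0\qquad\text{with}\qquad[\eta+\theta_n]\in\mathcal O(\mathcal F).$$

We cannot have $\theta_n\in S^0$ for all large $n$. For $i=2$, the only monomials of weight $d+1$ are $\mathrm dy$ and $x^d\mathrm dx$, so $S^0=0$. For $i=1$, they are $y\,\mathrm dx$, $x\,\mathrm dy$ and $x^d\mathrm dx$. Then $\mathcal F$ would be conjugate to $\mathcal F_0^d(\lambda_n)$, with $\lambda_n\to1$ and $\lambda_n\neq1$. It would have infinitely many Baum–Bott indices, which is absurd.

Suppose that $\theta_n^+\ne0$ for infinitely many $n$. For these $n$, taken large, choose a real $\tau_n>1$ with $\|\tau_n\cdot\theta_n^+\|=1$. Then $\tau_n\cdot(\theta_n^-+\theta_n^0)\to0$. So a subsequence of $\tau_n\cdot\theta_n$ converges to a nonzero $\theta\in S^+$. In the remaining case, the same argument with $\tau_n<1$ produces a nonzero $\theta\in S^-$.

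The forms $\eta+\tau\cdot\theta$ are conjugate to each other and accumulate at $\eta$. Since $\mathbf F(d)$ is open, $\mathcal G=[\eta+\theta]$ lies in $\mathbf F(d)$, hence in $\overline{\mathcal O(\mathcal F)}$. By the isolation property, $\mathcal G$ is not conjugate to $\mathcal F_i^d$.

If $\theta\in S^+$, then $\mathfrak f_0$ is maximal for $\mathcal G$ and its line is not invariant. For $i=2$ the origin is regular. For $i=1$ the linear part at the origin is $y\,\mathrm dx-x\,\mathrm dy+\kappa y\,\mathrm dy$, which is non-degenerate with Baum–Bott index $4$.

If $\theta\in S^-$ and $i=2$, then $\theta=A(x)\,\mathrm dx$ with $\deg A<d$. If $\theta\in S^-$ and $i=1$, then $\theta=A(x)\,\mathrm dx+\kappa\,\mathrm dy$ with $\deg A<d$, and a translation in $x$ removes $\kappa$.

In all cases $\mathcal G\in\mathbf T_i(d)$. $\square$

*Proof of Theorem A.* Assertion 1 follows from Propositions 3.1 and 3.5.

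In assertion 2, the condition is sufficient because $\mathbf T_i(d)\subset\mathbf B(\mathcal F_i^d)$. Conversely, let $\mathcal F\in\mathbf B(\mathcal F_i^d)$. If $\mathcal F$ is conjugate to $\mathcal F_i^d$, it lies in $\mathbf T_i(d)$. Otherwise the foliation $\mathcal G$ of Proposition 4.1 degenerates onto $\mathcal F_i^d$, so $\dim\mathcal O(\mathcal G)\ge7$. Hence either $\mathcal G$ is conjugate to $\mathcal F$, or $\mathcal O(\mathcal G)$ is a boundary orbit of dimension $7$. $\square$

*Proof of Corollary B.* If $\dim\mathcal O(\mathcal F)=7$, the boundary can only contain the two orbits of dimension $6$, and Theorem A.2 applies.

Let $\dim\mathcal O(\mathcal F)=8$. A saturated limit has infinite isotropy by Lemma 3.2, so it lies in the boundary. Conversely, a non-empty boundary is a finite union of orbits of dimension $7$ and $6$, by Theorem A.1. By (1.1) it contains an orbit of dimension $7$, which comes from Proposition 3.5. $\square$

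The next proposition bounds the basin of $\mathcal F_1^d$ from above.

**Proposition 4.2.** *Every $\mathcal F\in\mathbf B(\mathcal F_1^d)$ has a maximal flag whose point is a non-degenerate singularity with Baum–Bott index $4$.*

*Proof.* This is clear if $\mathcal F$ is conjugate to $\mathcal F_1^d$. Otherwise we use the notation $g_t,\eta_t$ of §3, with $[\eta]$ conjugate to $\mathcal F_1^d$. By Lemma 2.1, the flag $\mathfrak f_0=(o,\ell)$ is maximal for $\mathcal F$.

Let $m_0$ be the non-degenerate singular point of $[\eta]$. It persists as a singular point $m(t)$ of $[\eta_t]$. The point $m=g_t(m(t))$ is a non-degenerate singularity of $\mathcal F$, so it does not depend on $t$. By continuity its Baum–Bott index is $4$, as in [BM21a, §3].

Suppose that $m_0\notin L_\infty$, or that $m_0\ne\sigma$ and $b<c$. Letting $t\to0$ shows that $m\in\ell$. If $\ell$ is not invariant, its only tangency is at $o$, so $m=o$. Whether or not $\ell$ is invariant, $(m,\ell)$ is maximal.

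In the remaining cases, $b=c$ or $m_0=\sigma$. We claim that $\omega$ vanishes to order at least $d$ at $o$. For $b=c$ this follows from Lemma 2.1.

If $m_0=\sigma$, the linear part of $\eta$ in the chart $y=1$ contains one of $z\,\mathrm dx$, $x\,\mathrm dz$, $x\,\mathrm dx$. These terms have weight at least $dc+b$, so $w^-(\omega)\ge dc+b$. If $b=0$, then $y^{d-1}$ divides $\omega$, which is impossible. So $b>0$. Monomials with $i+j<d$ have weight at most $dc$, and the claim follows.

Thus $m\ne o$, and the line joining $o$ and $m$ has more than $d$ tangencies. It is invariant, so it forms a maximal flag with $m$. $\square$

**Example 4.3.** For $d\ge2$, let $\mathcal F$ be defined by
$$(y^d+x)\,\mathrm dx-(x^d+y)\,\mathrm dy .$$
Homotheties degenerate it onto $y^d\mathrm dx-x^d\mathrm dy$, which lies in $\mathbf T_1(d)$ [BM21a, Example 3.5]. So $\mathcal F\in\mathbf B(\mathcal F_1^d)$. We show that $\mathcal F\notin\mathbf T_1(d)$.

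At a singular point in $\mathbb C^2$, the coordinates $x,y$ are zero or roots of unity. The two eigenvalues are equal only if
$$(x^{d-1}-y^{d-1})^2=-4/d^2.$$
For $d\ge3$, the right-hand side is not an algebraic integer. For $d=2$, the left-hand side is $0$ or $-3$. So this never happens.

The line $L_\infty$ is invariant. Its singular points $[1:\zeta:0]$, with $\zeta^{d-1}=1$, have eigenvalues $d-1$ and $-1$. This leaves the points $[1:0:0]$ and $[0:1:0]$.

On a line $y=q$, the form restricts to $(q^d+x)\,\mathrm dx$. This has a zero in $\mathbb C^2$, so the tangency order at $[1:0:0]$ is only $d-1$. The point $[0:1:0]$ is symmetric.

Finally, $\mathcal F$ has more than two singular points, whereas $y\,\mathrm dx-x\,\mathrm dy+A(x)\,\mathrm dx$ has exactly two.

**Example 4.4.** For $d\ge3$, let $\mathcal F$ be defined by
$$(x^d+y^d)\,\mathrm dx+y^{d-1}\mathrm dy .$$
Its limit along $\mathfrak f_0$ with weights $(d,d+1)$ is $x^d\mathrm dx+y^{d-1}\mathrm dy$. This has an inflection point of maximal order at $(0,1)$, so $\mathcal F\in\mathbf B(\mathcal F_2^d)$. We show that $\mathcal F\notin\mathbf T_2(d)$.

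The line $L_\infty$ is invariant, so an inflection point of maximal order would lie in $\mathbb C^2$. Its tangent line cannot pass through the singular point $o$. It cannot be vertical or horizontal either, since the form restricts on such lines to $y^{d-1}\mathrm dy$ or to $(x^d+q^d)\,\mathrm dx$ with $q\ne0$.

On a line $y=px+q$ with $pq\ne0$, the functions $x,y$ are linearly independent and $1=(y-px)/q$. The binary form
$$x^d+y^d+\frac pq\,y^{d-1}(y-px)$$
would then be the $d$-th power of a linear form. This is impossible, since it contains $x^d$ and $xy^{d-1}$ but not $x^{d-1}y$.

Finally, $\mathcal F$ has several singular points, whereas $\mathrm dy+A(x)\,\mathrm dx$ has only one.

*Proof of Theorem E.* The statement on the closure of $\mathbf B(\mathcal F_2^d)$ follows from (2.1) and Theorem C.2.

For the flag $\mathfrak f_0$, the property in Proposition 4.2 consists of open conditions together with $d+2$ independent linear ones. The latter say that $\mathrm dy$ and the $x^i\mathrm dx$ with $i<d$ are absent, and that the coefficients of $y\,\mathrm dx$ and $x\,\mathrm dy$ are opposite. Letting the flag vary, we see that $\mathbf B(\mathcal F_1^d)$ lies in an irreducible variety of codimension at least $d-1$. By [BM21a, Theorem C], it contains a subvariety of codimension at most $d-1$. This proves assertion 1.

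Assertion 2 follows from Theorem A.2 and Examples 4.3 and 4.4. $\square$

## 5. The orbits of the family $\mathcal F_0^d(\lambda)$

*Proof of Theorem F.* **1.** Let $d\ge3$. The orbit of $\mathcal F_0^d(1)$ has dimension $6$ and is closed, so assume $\lambda\ne1$. The orbit then has dimension $7$ [BM21a, §4]. By Corollary B, we must show that $\mathcal F_0^d(\lambda)\notin\mathbf T_1(d)\cup\mathbf T_2(d)$.

There are two singular points. The point $\sigma$ is degenerate, and the origin has Baum–Bott index $2+\lambda+\lambda^{-1}\ne4$. So $\mathcal F_0^d(\lambda)$ is not in $\mathbf T_1(d)$, and it is not conjugate to any $\mathrm dy+A(x)\,\mathrm dx$.

The lines $\{x=0\}$ and $L_\infty$ are invariant. Away from them, the leaves satisfy $\lambda xy'=y+x^d$. Differentiating twice gives
$$\lambda xy'''=(1-2\lambda)y''+d(d-1)x^{d-2}.$$
So $y''$ and $y'''$ never vanish simultaneously there. As $d\geq3$, there is no inflection point of maximal order, and the orbit is closed.

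**2.** Let $d\ge6$. We construct the cubic from a covariant. The space $V_d$ is $\mathrm{SL}_3$-equivariantly isomorphic to the space of divergence-free homogeneous vector fields $Z=(Z_x,Z_y,Z_z)$ of degree $d$ on $\mathbb C^3$.

Let $v$ be a covector and $p_1,p_2,p_3\in\mathbb C^3$. Put $D_i=\det(v,\nabla_{p_i},\nabla_{p_3})$ for $i=1,2$. For $j,k\ge1$ with $j+k=d-2$, define
$$\Theta_{j,k}(Z)(p,v)=\frac{(d-j)!\,(d-k)!}{(d!)^3}\sum_{m,n\in\{x,y,z\}}D_1^jD_2^k\Big[Z_m(p_1)\,Z_n(p_2)\,\big(\partial_m\partial_n\langle v,Z\rangle\big)(p_3)\Big]\Big|_{p_1=p_2=p}.$$
This expression does not depend on $p_3$. It is $\mathrm{SL}_3$-equivariant, cubic in $Z$, of degree $d+2$ in $p$, and of degree $d-1$ in $v$. At $v_0=(0,1,0)$ we have $D_i=\partial_{z_i}\partial_{x_3}-\partial_{x_i}\partial_{z_3}$.

The field $Z^{(2)}=z^d\partial_x+x^d\partial_y$ defines a conjugate of $\mathcal F_2^d$. At $v_0$ only the term $m=n=x$ contributes, and
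$$\Theta_{j,k}(Z^{(2)})(p,v_0)=z^{d+2}.\tag{5.1}$$

The foliation $\mathcal F_0^d(\lambda)$ corresponds to a field
$$Z^{(0)}=z^{d-1}(\beta_1x\partial_x+\beta_2y\partial_y+\beta_3z\partial_z)+x^d\partial_y ,$$
for some constants $\beta_1,\beta_2,\beta_3$. Give $x,y,z$ the multidegrees $e_1,e_2,e_3$. Give the corresponding derivations, and the components $v_1,v_2,v_3$ of $v$, the opposite multidegrees.

The part of $\Theta_{j,k}(Z^{(0)})$ in which the summand $x^d\partial_y$ is used $r$ times has multidegree
$$(3-r)(0,0,d-1)+r(d,-1,0)-(d-2)(1,1,1).$$
For $r=0$, the last entry is $2d-1>d+2$. For $r\ge2$, the second entry is less than $-(d-1)$. These parts therefore vanish. For $r=1$, the multidegree is $(2,1-d,d)$, and the only possible monomial is $x^2z^dv_2^{d-1}$.

We compute its coefficient at $v_0$, where $\langle v_0,Z^{(0)}\rangle=x^d+\beta_2yz^{d-1}$.

The summand $\beta_2yz^{d-1}$ can contribute only when $\{m,n\}=\{y,z\}$, because the $D_i$ contain no derivative in $y$. In that case $Z^{(0)}_z=\beta_3z^d$ is differentiated at least once with respect to $x$, since $j,k\ge1$. So this contribution is zero.

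The summand $x^d$ contributes only for $m=n=x$. We obtain
$$\Theta_{j,k}(Z^{(0)})=\beta_1^2\,\frac{(d-j)(d-k)}{d^2}\;x^2z^dv_2^{d-1}.\tag{5.2}$$

Now set
$$\Theta=4(d-2)\,\Theta_{1,d-3}-3(d-1)\,\Theta_{2,d-4}.$$
By (5.2) and equivariance, $\Theta$ vanishes on $\mathcal O(\mathcal F_0^d(\lambda))$ for every $\lambda$. By (5.1),
$$\Theta(Z^{(2)})(p,v_0)=(d-5)z^{d+2}\ne0 .$$
So $\Theta$ is nonzero at every point of $\mathcal O(\mathcal F_2^d)$. Given such a point, some coefficient of $\Theta$ with respect to $(p,v)$ does not vanish there. This coefficient is the required cubic polynomial. $\square$
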